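\documentclass[10pt,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\title{Short Proofs of the Eigenvalue Theorems for Random Vandermonde Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives short and elementary proofs of the theorems of Tucci and Whiting on random Vandermonde matrices with independent phases. Their upper bound for the maximum eigenvalue is derived from the scalar Jensen inequality, and their lower bound from a direct search for a cluster of phases. The resulting bounds match: for every bounded phase density the maximum eigenvalue is asymptotic in probability to $\log N/\log\log N$, where $N$ is the dimension. Their formula for the expansion coefficients is obtained by a change of variables and dominated convergence, with no condition on the Fourier coefficients of the density. The limit eigenvalue distribution is shown to exist for every density.
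\end{abstract}

\section{Introduction}

Let $\theta_1,\ldots,\theta_L$ be independent phases with a common distribution $\nu$ on $[-\pi,\pi]$. The associated {\em random Vandermonde matrix} is the $N\times L$ matrix
\begin{equation}
\bV:=\frac{1}{\sqrt N}
\begin{pmatrix}
1&\cdots&1\\
e^{-i\theta_1}&\cdots&e^{-i\theta_L}\\
\vdots&&\vdots\\
e^{-i(N-1)\theta_1}&\cdots&e^{-i(N-1)\theta_L}
\end{pmatrix}.
\end{equation}
Such matrices describe the sampling of a bandlimited signal at random points \cite{NCV} and the response of a linear antenna array \cite{RD}. We write $f$ for the density of $\nu$, when there is one, and $\lambda_N$ for the maximum eigenvalue of $\bV^*\bV$. We also set $k_N:=\log N/\log\log N$.

The main result of Tucci and Whiting \cite[Theorems 5 and 6]{TW} is a pair of bounds for $\lambda_N$ when $L=N$. If $f$ is bounded and $C=4\pi(e-1)\|f\|_\infty+1$, then for $\epsilon>0$, $0<\kappa<1$, $x\geq0$ and large $N$,
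\begin{equation}\label{twupper}
\Prob\big(\lambda_N\geq(C+\epsilon)\log N+x\big)\leq Ke^{-x}N^{-\epsilon\kappa},
\end{equation}
where $K$ depends only on $f$. If $f$ is continuous, then for $0<\alpha<1$,
\begin{equation}\label{twlower}
\Prob(\lambda_N\geq\alpha k_N)=1-o(1).
\end{equation}
Their proof of (\ref{twupper}) majorizes the Dirichlet kernel by a step function, applies a conditional Chernoff bound to each absolute row sum, and takes a union bound. Their proof of (\ref{twlower}) passes to an interval where $f$ is nearly constant and invokes the occupancy theorem of Raab and Steger \cite{RS}, Perron--Frobenius theory and interlacing. The sequel \cite{TW2} follows the same line for multidimensional phases and leaves a gap between the two bounds as well.

Another route to the upper bound is the matrix Chernoff inequality \cite{AW,Tropp}, a standard tool in random sampling \cite{CDL}. There the difficulty lies in the Golden--Thompson inequality or in Lieb's concavity theorem. The argument closest to ours is that of Boedihardjo \cite{Bo}, who bounds trace moments word by word with the H\"older inequality for Schatten norms and the Araki--Lieb--Thirring inequality. We use his comparison of words, and we add one column at a time as Ahlswede and Winter \cite{AW} do. The simplification is that, for a summand of rank one, the trace of a word is a product of scalar moments, so none of these matrix inequalities is needed. For the lower bound we keep the idea of \cite{TW} that a cluster of phases forces a large eigenvalue. We find the cluster directly, with no occupancy theorem and no assumption on $\nu$.

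Tucci and Whiting also prove that a limit eigenvalue distribution exists \cite[Theorem 4]{TW}. Its moments are sums of expansion coefficients, which were found in \cite{NCV} for uniform phases and by Ryan and Debbah \cite{RD} for continuous densities. Theorem 1 of \cite{TW} extends the formula of \cite{RD} to densities that lie in every $L^q$, $q<\infty$, and have nonnegative Fourier coefficients. Its proof counts the integer solutions of a system of equations attached to each partition. We prove both theorems under weaker hypotheses, without Fourier series, lattice point counts or Bell number asymptotics.

Section \ref{sec:ess} fixes notation and proves a trace estimate. Sections \ref{sec:coef} and \ref{sec:limit} treat the expansion coefficients and the limit measure. The bounds for the maximum eigenvalue are in Section \ref{sec:max}, which can be read immediately after Section \ref{sec:ess}. One elementary integral is estimated in the Appendix.

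\section{Random Matrix Preliminaries}\label{sec:ess}

We write $\Tr$ for the unnormalized trace and $\bI$ for the identity matrix. All limits are taken as $N\to\infty$ with $L/N\to c\in(0,\infty)$. The columns of $\bV$ are the unit vectors $\bv(\theta_j)$, where
$$
\bv(x):=N^{-1/2}\big(1,e^{-ix},\ldots,e^{-i(N-1)x}\big)^{T}.
$$
Thus $\bV\bV^*=\sum_{j=1}^L\bv(\theta_j)\bv(\theta_j)^*$, and this matrix has the same nonzero eigenvalues as $\bV^*\bV$. The following lemma controls the effect of one more column.

\begin{lemma}\label{lem:trace}
Let $\bA$ be positive semidefinite, let $\bv$ be a unit vector and let $t\geq0$. Then
$$
\Tr e^{t(\bA+\bv\bv^*)}\leq\Tr e^{t\bA}+(e^t-1)\,\bv^*e^{t\bA}\bv .
$$
\end{lemma}

\begin{proof}
Expand $(\bA+\bv\bv^*)^n$ into words in the letters $\bA$ and $\bv\bv^*$. By cyclicity, a word in which $\bA$ occurs $s<n$ times has trace
$$
\prod_{j=1}^{n-s}\bv^*\bA^{a_j}\bv,\qquad\text{where } a_j\geq0 \text{ and } \sum_j a_j=s .
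$$
By the spectral theorem the numbers $\bv^*\bA^a\bv$ are the moments of a nonnegative random variable. Jensen's inequality therefore gives $\bv^*\bA^{a_j}\bv\leq(\bv^*\bA^s\bv)^{a_j/s}$, so the trace is at most $\bv^*\bA^s\bv$. (For $s=0$ both equal $1$.) Adding up the words,
$$
\Tr(\bA+\bv\bv^*)^n-\Tr\bA^n\leq\sum_{s<n}\binom ns\bv^*\bA^s\bv=\bv^*\big((\bA+\bI)^n-\bA^n\big)\bv .
$$
Multiply by $t^n/n!$ and sum over $n$.
\end{proof}

\begin{prop}\label{prop:mgf}
Suppose that $f$ is bounded and let $\beta:=2\pi\|f\|_\infty L/N$. Then for all $N$, $L$ and $t\geq0$,
\begin{equation}\label{mgf}
\E\,e^{t\lambda_N}\leq\E\Tr e^{t\bV\bV^*}\leq N\exp\big(\beta(e^t-1)\big).
\end{equation}
\end{prop}

\begin{proof}
The first inequality is clear. Since $\int_{-\pi}^{\pi}\bv(x)\bv(x)^*dx=\frac{2\pi}{N}\bI$, every fixed positive semidefinite $\bB$ satisfies
$$
\E\,\bv(\theta_j)^*\bB\,\bv(\theta_j)\leq\|f\|_\infty\int_{-\pi}^{\pi}\bv(x)^*\bB\,\bv(x)\,dx=\frac{\beta}{L}\Tr\bB .
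$$
Let $\bA_j:=\sum_{\ell\leq j}\bv(\theta_\ell)\bv(\theta_\ell)^*$. As $\theta_j$ is independent of $\bA_{j-1}$, Lemma \ref{lem:trace} gives
$$
\E\Tr e^{t\bA_j}\leq\Big(1+\frac{\beta(e^t-1)}{L}\Big)\,\E\Tr e^{t\bA_{j-1}} .
$$
Apply this $L$ times, starting from $\Tr e^{t\bA_0}=N$, and use $1+z\leq e^z$.
\end{proof}

\begin{remark}
Neither inequality is new. Lemma \ref{lem:trace} is a special case of the Golden--Thompson inequality, and (\ref{mgf}) is the estimate behind the matrix Chernoff bound \cite{AW,Tropp}. What matters here is that this case has a scalar proof.
\end{remark}

\section{The Expansion Coefficients}\label{sec:coef}

Let $\mathcal P(n)$ be the set of partitions of $\{1,\ldots,n\}$. Given $\rho\in\mathcal P(n)$ with $|\rho|=r$ blocks, number the blocks $1,\ldots,r$, let $\rho(j)$ be the block containing $j$, and put $\rho(n+1):=\rho(1)$. Following \cite{RD,TW}, define
\begin{equation}\label{defK}
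K_{\rho,\nu,N}:=N^{r-1}\,\E\prod_{j=1}^n\bv(\theta_{\rho(j)})^*\bv(\theta_{\rho(j+1)}).
\end{equation}
The {\em expansion coefficient} $K_{\rho,\nu}$ is the limit of these numbers, if it exists. Let $u$ denote the uniform distribution and let $G(s):=\sin(\pi s)/(\pi s)$. For $y=(y_1,\ldots,y_{r-1})\in\R^{r-1}$ we always set $y_r:=0$.

\begin{theorem}\label{thm:coef}
If $\rho$ has $r$ blocks and $f\in L^r([-\pi,\pi])$, then $K_{\rho,\nu}$ exists and
\begin{equation}\label{coef}
K_{\rho,\nu}=K_{\rho,u}\,(2\pi)^{r-1}\int_{-\pi}^{\pi}f(x)^r\,dx,
\qquad
K_{\rho,u}=\int_{\R^{r-1}}\prod_{j=1}^nG(y_{\rho(j)}-y_{\rho(j+1)})\,dy .
\end{equation}
\end{theorem}

For $r=1$ all of these quantities equal $1$, so assume $r\geq2$. The proof uses the following majorant, whose integral is estimated in the Appendix.

\begin{lemma}\label{lem:int}
Let $\phi(s):=\min(1,1/|s|)$. Then $\Phi(y):=\prod_{j=1}^n\phi(y_{\rho(j)}-y_{\rho(j+1)})$ is integrable on $\R^{r-1}$.
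\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:coef}]
Extend $f$ periodically and substitute $\theta_\ell=x+2\pi y_\ell/N$, $1\leq\ell\leq r$, in (\ref{defK}). This gives
\begin{equation}\label{rescaled}
K_{\rho,\nu,N}=(2\pi)^{r-1}\int_{[-N/2,N/2]^{r-1}}W_N(y)\prod_{j=1}^nG_N(y_{\rho(j)}-y_{\rho(j+1)})\,dy,
\end{equation}
where
$$
W_N(y):=\int_{-\pi}^{\pi}\prod_{\ell=1}^rf\Big(x+\frac{2\pi y_\ell}{N}\Big)dx,
\qquad
G_N(s):=\frac1N\sum_{a=0}^{N-1}e^{2\pi ias/N}.
$$
By H\"older's inequality and the continuity of translation in $L^r$, we have $0\leq W_N(y)\leq\int f^r$ and $W_N(y)\to\int f^r$ for each $y$. The Riemann sum $G_N(s)$ tends to $e^{i\pi s}G(s)$. The factors $e^{i\pi s}$ cancel in the product, because the $n$ differences add up to zero.

It remains to dominate the integrand. Let $d(s)$ be the distance from $s$ to $N\mathbb Z$. Summing the geometric series and using $N|\sin(\pi s/N)|\geq2d(s)$ gives $|G_N(s)|\leq\phi(d(s))$. For $s,s'\in[-N/2,N/2]$ the triangle inequality gives $d(s-s')\geq|d(s)-d(s')|=\big||s|-|s'|\big|$. Hence the integrand in (\ref{rescaled}) has modulus at most
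$$
\Phi(|y_1|,\ldots,|y_{r-1}|)\int_{-\pi}^{\pi}f(x)^r\,dx,
$$
which is integrable on each orthant by Lemma \ref{lem:int}. Dominated convergence now yields the second formula in (\ref{coef}) when $f=1/(2\pi)$, and the first for general $f$.
\end{proof}

\begin{remark}
Theorem \ref{thm:coef} contains \cite[Theorem 1]{TW} and removes its sign condition, which Tucci and Whiting suspected to be unnecessary. The integral for $K_{\rho,u}$ is their Proposition 1, and (\ref{rescaled}) is the rescaling behind that integral with the density left in place. The same scaling is customary for Euclidean random matrices \cite{Bor}.
\end{remark}

\section{Existence of the Limit Measure}\label{sec:limit}

As in \cite{TW}, we consider the averaged eigenvalue distribution of $\bV^*\bV$. This is the probability measure $\mu_N$ that assigns to a Borel set the expected fraction of the $L$ eigenvalues lying in it. We use the method of moments in the following form \cite[Section 30]{Bill}. If the moments of a sequence of probability measures converge to numbers $m_n=O(n!)$, then exactly one probability measure has these moments, and the sequence converges weakly to it. Unbounded densities are handled by the usual truncation and rank argument \cite{BS}.

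\begin{theorem}\label{thm:limit}
For every density $f$, the measures $\mu_N$ converge weakly to a probability measure $\mu$ on $[0,\infty)$. If $f\in L^q$ for all $q<\infty$, then the moments of $\mu$ are
$$
m_n=\sum_{\rho\in\mathcal P(n)}K_{\rho,\nu}\,c^{|\rho|-1},\qquad n\geq1 .
$$
If $f$ is bounded, these moments determine $\mu$.
\end{theorem}

\begin{proof}
Expand $\Tr(\bV^*\bV)^n$ and group the terms according to which column indices coincide. If $f$ lies in every $L^q$, Theorem \ref{thm:coef} gives
\begin{equation}\label{moments}
\int x^n\,d\mu_N(x)=\sum_{\rho\in\mathcal P(n)}\frac{L(L-1)\cdots(L-|\rho|+1)}{L\,N^{|\rho|-1}}\,K_{\rho,\nu,N}\longrightarrow m_n .
\end{equation}
Moreover $\Tr(\bV^*\bV)^n\leq n!\,\Tr e^{\bV\bV^*}$. For bounded $f$, Proposition \ref{prop:mgf} therefore shows that $m_n=O(n!)$, which settles this case.

For general $f$, take $M$ large, let $\epsilon:=\nu\{f>M\}$, and let $\tilde\nu$ be $\nu$ conditioned on $\{f\leq M\}$. This law has a bounded density, so its measures $\tilde\mu_N$ converge. Replace each phase with $f(\theta_j)>M$ by an independent sample from $\tilde\nu$. The resulting phases are independent with law $\tilde\nu$, and the number $D$ of replacements has mean $\epsilon L$. The old and new matrices $\bV^*\bV$ share a principal submatrix of order $L-D$. By Cauchy interlacing, their numbers of eigenvalues in any half-line $(-\infty,x]$ differ by at most $D$. Taking expectations and integrating by parts,
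$$
\Big|\int\psi\,d\mu_N-\int\psi\,d\tilde\mu_N\Big|\leq\epsilon\int_\R|\psi'(x)|\,dx
$$
for every smooth $\psi$ of compact support. Since $\epsilon\to0$ as $M\to\infty$, the sequence $\int\psi\,d\mu_N$ is Cauchy. The $\mu_N$ are supported on $[0,\infty)$ and have mean $1$, so they are tight and hence converge weakly. Finally, when $f$ lies in every $L^q$, (\ref{moments}) makes each power of $x$ uniformly integrable, so the limit has moments $m_n$.
\end{proof}

\section{Maximum Eigenvalue}\label{sec:max}

\subsection{Upper Bound}

\begin{theorem}\label{thm:upper}
Suppose that $f$ is bounded and let $\beta=2\pi\|f\|_\infty L/N$. Then for all $N$, $L$ and $x\geq0$,
\begin{equation}\label{tail}
\Prob(\lambda_N\geq\log N+x)\leq e^{\beta(e-1)}e^{-x}.
\end{equation}
Moreover, for every fixed $\alpha>1$,
\begin{equation}\label{sharp}
\Prob(\lambda_N\geq\alpha k_N)\leq N^{1-\alpha+o(1)}
\qquad\text{and}\qquad
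\E\lambda_N\leq(1+o(1))\,k_N .
\end{equation}
\end{theorem}

\begin{proof}
Markov's inequality and (\ref{mgf}) with $t=1$ give (\ref{tail}). Next take $t=\log k_N$. Then $tk_N=(1+o(1))\log N$, and (\ref{mgf}) reads $\E e^{t\lambda_N}\leq N^{1+o(1)}$. Markov's inequality gives the first part of (\ref{sharp}), and $e^{t\E\lambda_N}\leq\E e^{t\lambda_N}$ gives the second.
\end{proof}

Take $L=N$ and replace $x$ by $x+\epsilon\log N$ in (\ref{tail}). This proves (\ref{twupper}) for every $N$, with both $C$ and $\kappa$ improved to $1$. The bound on $\E\lambda_N$ contains \cite[Corollary 1]{TW}.

\subsection{Lower Bound}

\begin{theorem}\label{thm:lower}
Let $\nu$ be any probability measure on $[-\pi,\pi]$ and let $0<\alpha<1$. Then
$$
\Prob(\lambda_N\geq\alpha k_N)=1-o(1).
$$
\end{theorem}

\begin{proof}
Fix $\gamma\in(\alpha,1)$ and an integer $b\geq8$ with $\gamma\cos(4\pi/b)\geq\alpha$. Put
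$$
m:=bN,\qquad k:=\lceil\gamma k_N\rceil,\qquad h:=\lfloor L/(2k)\rfloor,
$$
and take $N$ so large that $1\leq h\leq m/2$.

It is enough to find $k$ phases $\theta_j$, $j\in J$, in an interval of length $4\pi/m$. Indeed, testing $\bV^*\bV$ on the indicator vector of $J$ then gives
$$
\lambda_N\geq\frac1k\sum_{j,\ell\in J}\frac1N\sum_{a=0}^{N-1}\cos\big(a(\theta_j-\theta_\ell)\big)\geq k\cos(4\pi/b)\geq\alpha k_N .
$$

Write $\theta_j=Q(U_j)$, where the $U_j$ are independent and uniform on $[0,1]$ and $Q:[0,1]\to[-\pi,\pi]$ is the nondecreasing quantile function of $\nu$. Cut $[0,1]$ into $m$ equal cells. The increments of $Q$ across the cells add up to at most $2\pi$, so at least half of them are at most $4\pi/m$. Fix $h$ such cells. We show that, with high probability, one of them contains at least $k$ of the $U_j$.

Inspect these cells in turn, each time revealing which $U_j$ lie in the cell, and stop at the first cell with at least $k$ points. Before each inspection at least $L-hk\geq hk$ points are unrevealed. Given the past, they are independent and uniform on the union of all the uninspected cells. Form $k$ disjoint groups of $h$ unrevealed points. The groups hit the next cell independently, each with probability at least $1-(1-1/m)^h\geq h/(2m)$. Thus every inspection succeeds with conditional probability at least $q:=(h/(2m))^k$, and
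$$
\Prob(\lambda_N<\alpha k_N)\leq(1-q)^h\leq e^{-hq}.
$$
Since $h=N^{1+o(1)}$ and $h/(2m)=(\log N)^{-1+o(1)}$, we have $hq=N^{1-\gamma+o(1)}\to\infty$.
\end{proof}

This proves (\ref{twlower}) with no regularity assumption. Theorems \ref{thm:upper} and \ref{thm:lower} together determine the growth rate.

\begin{cor}
If $\nu$ has a bounded density, then $\lambda_N/k_N\to1$ in probability and $\E\lambda_N/k_N\to1$.
\end{cor}

\section{Conclusions}

The bounds of Tucci and Whiting for the maximum eigenvalue follow from two properties of the columns of $\bV$. The projection onto a column has mean at most a constant times $\bI/N$, and columns with nearby phases are almost parallel. Used directly, these properties give matching bounds, so the lower bound of \cite{TW} is the true rate for every bounded density. The first property also shows that the limit moments determine the limit measure. For the moments themselves, the only condition needed on the density is that the integrals appearing in the formula be finite.

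\appendices
\section{The Proof of Lemma \ref{lem:int}}

\begin{proof}
Let $a_j:=\phi(y_{\rho(j)}-y_{\rho(j+1)})\in(0,1]$, and view $a_j$ as the weight of the $j$th step of the closed walk $\rho(1),\ldots,\rho(n),\rho(1)$ on the blocks. On the region where $a_\ell$ is the smallest weight, it is at most the geometric mean of the others, so
$$
\Phi\leq\prod_{j\neq\ell}a_j^{\,n/(n-1)} .
$$
The steps $j\neq\ell$ still form a walk through all $r$ blocks, so some $r-1$ of them form a spanning tree. Keep those factors and bound the rest by $1$. The differences along the tree are integer combinations of $y_1,\ldots,y_{r-1}$. The converse also holds, by summing along the tree from block $r$. These differences are therefore coordinates on $\R^{r-1}$ with Jacobian $\pm1$. Adding the contributions of the $n$ regions,
$$
\int_{\R^{r-1}}\Phi(y)\,dy\leq n\Big(\int_\R\phi(s)^{n/(n-1)}\,ds\Big)^{r-1}=n(2n)^{r-1}<\infty .
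$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{NCV} A. Nordio, C.-F. Chiasserini and E. Viterbo, ``Reconstruction of multidimensional signals from irregular noisy samples,'' {\em IEEE Trans. Signal Process.}, vol. 56, 2008.

\bibitem{RD} \O. Ryan and M. Debbah, ``Asymptotic behaviour of random Vandermonde matrices with entries on the unit circle,'' {\em IEEE Trans. Inf. Theory}, vol. 55, 2009. arXiv:0802.3570.

\bibitem{TW} G. H. Tucci and P. A. Whiting, ``Eigenvalue results for large scale random Vandermonde matrices with unit complex entries,'' {\em IEEE Trans. Inf. Theory}, vol. 57, pp. 3938--3954, 2011. Statements are numbered as in arXiv:1010.0624.

\bibitem{RS} M. Raab and A. Steger, ``Balls into bins: a simple and tight analysis,'' in {\em Proc. RANDOM 1998}, Lecture Notes in Computer Science, vol. 1518, pp. 159--170.

\bibitem{TW2} G. H. Tucci and P. A. Whiting, ``Asymptotic behavior of the maximum and minimum singular value of random Vandermonde matrices,'' {\em J. Theoret. Probab.}, vol. 27, 2014. arXiv:1202.3184.

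\bibitem{AW} R. Ahlswede and A. Winter, ``Strong converse for identification via quantum channels,'' {\em IEEE Trans. Inf. Theory}, vol. 48, pp. 569--579, 2002.

\bibitem{Tropp} J. A. Tropp, ``User-friendly tail bounds for sums of random matrices,'' {\em Found. Comput. Math.}, vol. 12, 2012. arXiv:1004.4389.

\bibitem{CDL} A. Cohen, M. A. Davenport and D. Leviatan, ``On the stability and accuracy of least squares approximations,'' {\em Found. Comput. Math.}, vol. 13, 2013. arXiv:1111.4422.

\bibitem{Bo} M. T. Boedihardjo, ``Maximum moments of sum of independent random matrices,'' arXiv:1510.01623, 2015.

\bibitem{Bor} C. Bordenave, ``Eigenvalues of Euclidean random matrices,'' {\em Random Structures Algorithms}, vol. 33, pp. 515--532, 2008.

\bibitem{Bill} P. Billingsley, {\em Probability and Measure}, 3rd ed. Wiley, 1995.

\bibitem{BS} Z. Bai and J. W. Silverstein, {\em Spectral Analysis of Large Dimensional Random Matrices}, 2nd ed. Springer, 2010.

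\end{thebibliography}

\end{document}
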